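\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dcr}{\mathrm{cr}_{\mathrm{deg}}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\F}{\mathbb{F}_2}

\title{Degenerate crossing number: the bipartite case and a general bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degenerate crossing number of a graph is the least number of crossing points in a plane drawing whose edges are simple arcs, where a point counts once however many edges cross there. Mohar conjectured that it equals the non-orientable genus. Fuladi, Hubard and de Mesmay proved a version of this for bipartite graphs with a fixed embedding, outside a family of exceptional cases.

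We settle the bipartite case. A bipartite multigraph embedded on the non-orientable surface of genus $g$ can be drawn with $g$ cross-caps, with no edge entering a cross-cap twice, if and only if it contains none of three explicit types of obstruction. It follows that Mohar's conjecture holds for all bipartite graphs and for all graphs of maximum degree three.

For arbitrary graphs the conjecture remains open. We show that the degenerate crossing number is at most $5/2$ times the Euler genus, improving on the factor $3$ of Schaefer and \v{S}tefankovi\v{c}.
\end{abstract}

\section{Introduction}

Remove $g$ open disks from the sphere and identify antipodal points on each boundary circle. This gives the non-orientable surface $N_g$. The circles are its \emph{cross-caps}, and an embedding of a graph in this model of $N_g$ is a \emph{cross-cap drawing}. The drawing is \emph{perfect} if no edge passes twice through the same cross-cap. Shrinking the cross-caps of a perfect drawing to points gives a plane drawing whose edges are simple arcs that cross, transversally, in at most $g$ points. The least number of crossing points in such a drawing of $G$ is the \emph{degenerate crossing number} $\dcr(G)$ of Pach and T\'oth~\cite{PT}. Mohar observed that it is at least the non-orientable genus $g(G)$, taken to be $0$ for planar graphs, and conjectured equality.

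\begin{conjecture}[\cite{Mohar}]\label{conj}
Every simple graph $G$ satisfies $\dcr(G)=g(G)$.
\end{conjecture}

Schaefer and \v{S}tefankovi\v{c}~\cite{SS} proved this when $\dcr(G)\le 3$, and showed that $\dcr(G)\le 3g(G)$ for every graph. To our knowledge, this has remained the best general bound.

The question also makes sense for a fixed embedding. A multigraph embedded on $N_g$ \emph{admits a perfect drawing} if some homeomorphism of $N_g$ carries it to one. Mohar conjectured that every loopless pseudo-triangulation does, and Fuladi, Hubard and de Mesmay~\cite{FHM} disproved this by means of a $2$-vertex example. Their main theorem~\cite[Theorem~1.5]{FHM} is a sufficient condition for bipartite graphs. Identify vertices of equal color across faces until two remain, and decompose the result along separating $2$-cycles. Then a perfect drawing exists unless, for every way of making the identifications, each non-orientable part is one of two small graphs (called $O_1$ and $O_3$ below). Apart from their counterexamples and a refinement for two vertices~\cite[Theorem~5.1]{FHM}, the exceptional case is left undecided, and it includes simple graphs.

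\paragraph*{Our results}
Consider the following embedded graphs.
\begin{itemize}
\item $O_1$ is a one-sided $2$-cycle in the projective plane.
\item $O_2$ consists of two one-sided $2$-cycles in the projective plane with exactly one common vertex.
\item $O_3$ is the $2$-vertex graph on the Klein bottle with four edges and two faces in which every edge lies on both faces.
\end{itemize}
An \emph{inflated obstruction} is obtained from one of them by doubling every edge and attaching at least one handle inside each of the resulting digons.

\begin{theorem}\label{main}
A bipartite multigraph embedded on $N_g$, $g\ge1$, admits a perfect drawing if and only if none of its subgraphs, viewed on the same surface, is an inflated obstruction.
\end{theorem}

The counterexamples of~\cite[Theorem~1.3]{FHM} come from $O_1$. The obstructions that come from $O_2$ have three vertices, and have no counterpart in~\cite{FHM}. Every inflated obstruction has four edges with the same endpoints, which leads to the following consequence.

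\begin{corollary}\label{cor}
Conjecture~\ref{conj} holds for all bipartite graphs and for all graphs of maximum degree at most three. If the vertex set of $G$ can be split into two sets that each induce a forest, then $\dcr(G)\le g(G)+1$.
\end{corollary}

We do not settle Conjecture~\ref{conj} for arbitrary graphs, but our second result lowers the known factor.

\begin{theorem}\label{general}
If a simple graph $G$ embeds on a surface of Euler genus $g$, then $\dcr(G)\le 5g/2$. In particular, $\dcr(G)\le \frac52\,g(G)$.
\end{theorem}

\paragraph*{Techniques and connections to sorting by reversals}
We take two ideas from~\cite{FHM}. One is to draw $2$-vertex graphs with the Hannenhalli--Pevzner algorithm for sorting by reversals~\cite{HP}. The other is to draw an orientable part of the surface by blowing up one cross-cap into several. Section~\ref{S:reversals} reproves these tools in the form we need.

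Three further ideas lead to Theorem~\ref{main}. First, each cross-cap produced by the algorithm can be placed in two ways, independently of the others. The inequality $2g<2^g$ then replaces the enumeration of small cases in~\cite{FHM}. Second, an uncrossing argument shows that vertices can be identified without cutting off any new orientable part. Third, we let several different cross-caps share one handle, which resolves the cases that remain on the projective plane and the Klein bottle.

The proof of Theorem~\ref{general}, in Section~\ref{S:general}, is independent of the rest. We sweep a triangulation of the surface. The level curves change by the double-cut-and-join operations of genome rearrangement~\cite{YAF}, and we simulate these operations by reversals.

\section{Preliminaries}

\subsection{Curves and perfect systems}

For background on surfaces, see~\cite{MT}. Graphs are finite and loopless. They may have parallel edges unless they are called simple. Embeddings need not be cellular. Homology is taken over $\F$, and $x\cdot y$ denotes the intersection form, which is non-degenerate. A simple closed curve of class $x$ is separating if and only if $x=0$, and one-sided if and only if $x\cdot x=1$.

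A simple closed curve or a simple arc is \emph{thin} if it avoids the vertices and meets each edge at most once, transversally. A \emph{perfect system} for a graph on $N_g$ is a family of $g$ disjoint thin one-sided curves. Cutting $N_g$ along $g$ disjoint one-sided curves leaves a connected surface, which by its Euler characteristic is a sphere with $g$ holes. So a graph admits a perfect drawing if and only if it has a perfect system. The curves $\gamma_1,\dots,\gamma_g$ of such a system form an orthonormal basis of the homology, and therefore
\begin{equation}\label{parity}
x\cdot x=\sum_i x\cdot\gamma_i\qquad\text{for every class }x.
\end{equation}

To \emph{merge} two vertices of the same color in a bipartite graph, we join them by an arc inside a face and contract the arc. Disjoint thin curves for the merged graph give disjoint thin curves for the original graph, crossing the same edges. A cellular bipartite graph with more than two vertices always allows a merge. Indeed, otherwise every face has only two vertices, and adjacent faces have the same two.

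\subsection{Blocks and cores}

Extending the terminology of~\cite{FHM}, a \emph{block} is an orientable subsurface bounded by a $2$-cycle, together with the part of the graph inside it. The two boundary edges are its \emph{frames}, and the block is \emph{trivial} if it is a disk. To \emph{collapse} a block is to remove its interior and identify its frames. The inverse operation \emph{inflates} an edge.

A \emph{core} is a bipartite quadrangulation of a non-orientable surface that has no block. A \emph{marked core} is a pair $(Q,M)$, where $Q$ is a core and $M\subseteq E(Q)$ is a set of \emph{marked} edges. An \emph{inflation} of $(Q,M)$ is a cellular bipartite graph obtained by inflating every marked edge into a non-trivial block, and possibly some other edges into trivial blocks. We say that $M$ is an \emph{obstruction} if the subgraph that it forms, on the surface of $Q$, is $O_1$, $O_2$ or $O_3$.

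\begin{lemma}\label{extend}
Every bipartite graph $G$ on $N_g$ is a subgraph of an inflation $G^+$ of a marked core, such that every $2$-cycle of $G^+$ belongs to $G$.
\end{lemma}

\begin{proof}
Make the embedding cellular by adding paths of length at least three and of suitable parity, with new inner vertices. In each face of length $2m\ge4$, place a new cycle of length $2m$ matched to the corners of the face, and a new vertex adjacent to every second vertex of this cycle. The resulting graph $G^+$ is bipartite and has no new $2$-cycle, and its faces have length $2$ or $4$. Now collapse blocks for as long as possible. The surface stays non-orientable, and faces of length $2$ are blocks, so we end with a core. The preimage of each of its edges is an edge or a block.
\end{proof}

A core on $N_k$ with $n$ vertices has $n+k-2$ faces and twice as many edges. It has no vertex of degree one, since the face around such a vertex would be a block. If $n\ge3$, a vertex of degree two lies on two distinct faces, because a face containing it twice would be the only face. Deleting such a vertex leaves a core.

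\subsection{The three small graphs}\label{S:small}

Follow a closed curve through a bipartite quadrangulation, and note at each edge which color lies on its left. This color is kept when the curve cuts off a corner of a face. It changes when the curve goes \emph{straight}, that is, between opposite sides of a face. Hence the curve is one-sided if and only if it goes straight an odd number of times.

The graphs $O_1$, $O_2$ and $O_3$ are cores. We need coordinates for $O_3$. Call its vertices $u,w$ and its faces $f,f'$. The two corners of a face at a vertex split the four edges into two pairs. In the cyclic list $(f,u),(f,w),(f',w),(f',u)$, consecutive pairings differ. There are only three pairings, so two opposite entries agree. If the other two agree as well, the surface is a torus. So $O_3$ is unique, and its edges can be numbered so that
\[
f=(1,2,3,4),\qquad f'=(1,3,2,4),
\]
with $u$ at the corners $41$ and $23$ of $f$ and at the corners $13$ and $24$ of $f'$. The cyclic order around $w$ is $1,2,3,4$. Exchanging the edges $2$ and $3$ gives a symmetry that exchanges $u$ with $w$ and $f$ with $f'$.

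The curve crossing only $1$ and $3$ and the curve crossing only $1$ and $2$ are one-sided, and they can be drawn disjoint. They represent the two one-sided homology classes of the Klein bottle. By~\eqref{parity}, the $2$-cycles $12$, $34$, $13$ and $24$ are one-sided, while $14$ and $23$ are two-sided. Thus exactly two diagonals of faces are one-sided loops: that of $f$ at $u$ and that of $f'$ at $w$.

\section{The obstructions}

\begin{proposition}\label{necessary}
An inflated obstruction has no perfect system.
\end{proposition}

\begin{proof}
Suppose that an inflated $O_i$ has one. A one-sided curve cannot lie inside a block, so each curve either avoids a given block or passes through it once. Some curve passes through each block, since the complement of the curves is planar. Collapse the blocks, replacing each arc through a block by a crossing of the corresponding edge. We get thin one-sided curves on the surface of $O_i$ that together cross every edge of $O_i$. Two of them that cross no common edge are disjoint. Homologous one-sided curves intersect, so \emph{any two homologous curves cross a common edge}.

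In the projective plane all one-sided curves are homologous, and a thin one crosses exactly one edge of each one-sided $2$-cycle. For $O_1$, all the curves therefore cross the same edge and miss the other. For $O_2$, each curve chooses one edge from each $2$-cycle. If two curves differ on the first $2$-cycle, they agree on the second. Every other curve differs from one of them on the first, so it agrees with them on the second. In any case, all the curves make the same choice on one of the $2$-cycles, and an edge is missed.

For $O_3$, homologous curves cross each $2$-cycle with the same parity. So they cross equal or complementary sets of edges, and hence equal sets. This set is $\{1,3\}$ or $\{2,4\}$ for one of the two classes, and $\{1,2\}$ or $\{3,4\}$ for the other. Again an edge is missed.
\end{proof}

\section{Topology of reversals}\label{S:reversals}

\subsection{The Hannenhalli--Pevzner lemma}

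Let $\Lambda$ be a finite family of vectors in a space over $\F$ with a symmetric bilinear form. View $\Lambda$ as a graph with neighborhoods $N(x)=\{y\in\Lambda : x\cdot y=1\}$. Call $x$ \emph{odd} if $x\cdot x=1$, and \emph{even} otherwise. The family is \emph{good} if every component with an edge contains an odd vector. To \emph{press} an odd vector $x$ is to replace every $y\in\Lambda$ by its projection $y+(x\cdot y)x$.

The next lemma is due to Hannenhalli and Pevzner~\cite{HP}. We include Bergeron's proof~\cite{Bergeron}, in the linear-algebraic language of pressing sequences~\cite{CD}.

\begin{lemma}\label{press}
A good family that contains an odd vector contains one whose pressing leaves the family good.
\end{lemma}

\begin{proof}
Let $\sigma(x)$ be the number of even vectors in $N(x)$ minus the number of odd ones. Press an odd $x$ that maximizes $\sigma$. This adds $(x\cdot y)(x\cdot z)$ to each product $y\cdot z$. Suppose that some component $K$ now has an edge and no odd vector. Then $K$ contains some $y\in N(x)$, since otherwise it was such a component before. The parity of $y$ has changed, so $y$ was odd. Its new neighborhood $N(x)\triangle N(y)$ is non-empty and consists of vectors that are now even. So the vectors of $N(x)\setminus N(y)$ were odd, and those of $N(y)\setminus N(x)$ were even. Hence $\sigma(y)>\sigma(x)$, a contradiction.
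\end{proof}

\begin{lemma}\label{sides}
Let $G$ be a cellular $2$-vertex graph on $N_g$ with no separating $2$-cycle. There are sets $S_1,\dots,S_g\subseteq E(G)$ such that, for every choice of $T_i\in\{S_i,\,E(G)\setminus S_i\}$, there is a perfect system whose $i$-th curve crosses exactly the edges of $T_i$.
\end{lemma}

\begin{proof}
Let $u,v$ be the vertices. For each corner at $v$, draw a loop at $u$ that follows the two edges of this corner inside its face. These loops generate the homology, and they meet $G$ and each other only at $u$. Two of them have product $1$ if and only if their ends alternate around $u$.

We claim that the graph on these loops is connected. Otherwise, take a component $K$ and a loop outside it. A loop outside $K$ has both ends in one gap between consecutive ends of loops of $K$. So there is a proper non-empty interval $I$ of ends such that each loop has both ends or neither in $I$. Around $u$, an edge lies between two consecutive ends, and these belong to the two corners next to that edge at $v$. At least two edges $a,b$ separate a corner whose loop ends in $I$ from a corner whose loop does not. They must lie at the two extremities of $I$. Then every loop can be pushed off the cycle $ab$, so this cycle is separating, a contradiction.

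Some loop is one-sided, so the family of loops is good. By Lemma~\ref{press}, we can press loops $\lambda_1,\lambda_2,\dots$ until all products vanish. Since the form is non-degenerate, this takes exactly $g$ steps.

Let $\Delta_0$ be a small disk around $u$, and let $\Delta_i$ be a narrow regular neighborhood of $\Delta_{i-1}\cup\lambda_i$. Each edge crosses $\partial\Delta_i$ exactly once. Assume inductively that $\partial\Delta_{i-1}$ is connected. The loop $\lambda_i$ divides it into two arcs, which cross complementary sets of edges. Let $S_i$ be one of these sets. Close up the part of $\lambda_i$ outside $\Delta_{i-1}$ along either arc, staying just outside $\Delta_{i-1}$. This gives a thin curve $\gamma_i\subset\Delta_i\setminus\Delta_{i-1}$.

The class of $\gamma_i$ is orthogonal to $\lambda_1,\dots,\lambda_{i-1}$, and differs from $\lambda_i$ by an element of their span. It is therefore the vector pressed at step $i$. So $\gamma_i$ is one-sided, and $\partial\Delta_i$ is connected. The surfaces $\Delta_i$ do not depend on which arcs we choose, so the $g$ choices are independent.
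\end{proof}

\subsection{Drawing in blocks and blowing up curves}

The main step in the next proof, adding a twisted edge and keeping all curves away from it, comes from~\cite[Section~5.2]{FHM}. Both frames of a block are read from the same endpoint.

\begin{lemma}\label{block}
Let $X$ be a block with $h\ge 0$ handles in a cellular bipartite graph. Divide a sequence of strands into consecutive groups $A,B_1,\dots,B_{2h+1},C$, with all the $B_i$ non-empty. The strands can be drawn in $X$ as disjoint thin arcs that meet the first frame in this order and the second frame in the order $A,B_{2h+1},\dots,B_1,C$, the order within each group being unchanged. Together these arcs cross every edge of $X$.
\end{lemma}

\begin{proof}
After merging, $X$ has two vertices $u,v$. The groups $A$ and $C$ can run close to $u$ and to $v$, and each $B_i$ can consist of parallel copies of one arc. So it suffices to find $2h+1$ disjoint thin arcs in reversed order that together cross every edge. We use induction on the number of edges.

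Suppose that $X$ contains a smaller block $Y$, with $h'$ handles. Collapse $Y$ to an edge $e$, and take the $2(h-h')+1$ arcs given by induction. One of them crosses $e$, and we replace it by $2h'+1$ parallel copies. By induction, we can route all the strands that cross $e$ through $Y$ so that exactly these copies are reversed. This gives the required arcs.

Otherwise, let $a,b$ be the frames, directed from $u$ to $v$. Subdivide $b$ into three parts and glue the boundary according to $b=e\,a^{-1}e$, where $e$ is a new edge from $u$ to $v$. The boundary reads $(ea^{-1})^2$, so it becomes a cross-cap. We obtain a cellular $2$-vertex graph on $N_{2h+1}$. Its $2$-cycles through $e$ are one-sided. No other $2$-cycle separates, because the side without $e$ would be a smaller block in $X$.

By Lemma~\ref{sides}, there is a perfect system that avoids $e$. As $X$ is orientable, all its curves cross $a$. Undoing the gluing gives $2h+1$ arcs from $a$ to the middle part of $b$, in reversed order. Any other edge of $X$ forms a two-sided cycle with $a$, so by~\eqref{parity} it is crossed an odd number of times.
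\end{proof}

Let $(Q,M)$ be a marked core on $N_k$. A family of thin curves has a \emph{switch} at an edge if the orders in which the curves reach this edge from its two sides differ by replacing three consecutive non-empty groups $B_1B_2B_3$ with $B_3B_2B_1$. We require one of the groups to be a single curve, designated as the \emph{pivot} of the switch. A \emph{pattern} is a family of $k+2r$ thin one-sided curves, for some $r\ge0$, such that
\begin{itemize}
\item every marked edge is crossed by some curve, and
\item the curves are disjoint except for switches at $r$ distinct marked edges, with distinct pivots.
\end{itemize}

\begin{lemma}\label{blowup}
If $(Q,M)$ has a pattern, then each of its inflations has a perfect system that crosses every edge of the blocks replacing the edges of $M$.
\end{lemma}

\begin{proof}
A one-sided curve can be replaced by any number of parallel one-sided copies, which are disjoint except at one chosen place, where their order is reversed. Let the block at $e\in M$ have $h_e$ handles. For each switch in turn, at an edge $e$, replace its pivot by $2h_e-1$ copies reversed at $e$. Then, for each other $e\in M$, replace some curve crossing $e$ by $2h_e+1$ copies reversed at $e$.

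We now have $k+2\sum_e h_e$ curves, which is the genus of the inflation. They are disjoint, except that $2h_e+1$ consecutive groups are reversed at each $e\in M$. Route them through all the blocks by Lemma~\ref{block}. They remain one-sided because the blocks are orientable.
\end{proof}

\section{Perfect drawings for $2$-vertex cores}

\begin{proposition}\label{twovertex}
Let $(Q,M)$ be a marked core with two vertices. If $M$ is not an obstruction, then $Q$ has a perfect system that crosses every edge of $M$.
\end{proposition}

\begin{proof}
We use induction on the genus $k$. Note that $Q$ has $2k$ edges.

First suppose that $Q$ has no separating $2$-cycle. Take the sets $S_i$ of Lemma~\ref{sides}, and give each edge the vector in $\F^k$ that records which of them contain it. If $|M|<2^k$, some vector $y$ belongs to no edge of $M$. Choose $T_i=S_i$ if $y_i=0$, and the complement otherwise. An edge that lies in no $T_i$ has vector $y$, so every edge of $M$ is crossed. If $|M|\ge2^k$, then $k\le 2$ and $M=E(Q)$. For $k=1$ this is $O_1$. For $k=2$, the two faces share more than two edges, as no $2$-cycle separates. So they share all four, and $M$ is $O_3$.

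Now let $ab$ be a separating $2$-cycle. Both its sides are non-orientable. Closing up each side by identifying $a$ with $b$ gives $2$-vertex quadrangulations $Q_1,Q_2$ of smaller genus, with distinguished edges $e_1,e_2$. We claim that $Q_i$ has a perfect system that crosses $e_i$.

If $Q_i$ is a core, this holds by induction. Otherwise, take a maximal block $X$ of $Q_i$. It is non-trivial, since a trivial block with only two vertices consists of digons. Every block of $Q_i$ has $e_i$ in its interior, since $Q$ has no block. So collapsing $X$ leaves no block, and $Q_i$ is an inflation of a core with one marked edge. The claim follows from the induction hypothesis and Lemma~\ref{blowup}.

Draw the two systems on the two sides of $ab$, and let $u,v$ be the vertices. Slide the loose ends of the first system along $a$ and $b$ towards $u$, and reconnect them through the second side by arcs close to $u$. Reconnect those of the second system in the same way, close to $v$. The result is a perfect system for $Q$, and the new arcs cross every edge.
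\end{proof}

\section{From $2$-vertex graphs to bipartite graphs}

Let $(Q,M)$ be a marked core, and let $z$ be a face with a diagonal that joins two distinct vertices. The four sides of $z$ are then distinct edges. To \emph{contract} $z$, we merge along this diagonal and collapse the two resulting digons. This gives a quadrangulation $Q'$ of the same surface, and we let $M'$ be the image of $M$. The contraction is \emph{safe} if $Q'$ is a core. In that case the same merge turns every inflation of $(Q,M)$ into an inflation of $(Q',M')$. If $Q$ has at least three vertices, deleting a vertex of degree two is a safe contraction in two ways, one for each of its faces.

The next two lemmas are proved in Sections~\ref{S:chain} and~\ref{S:low}.

\begin{lemma}\label{chain}
Let $v$ be a vertex of a core that is not alone in its color class. Either some safe contraction identifies $v$ with another vertex, or $v$ has a neighbor of degree two whose other neighbor is not $v$.
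\end{lemma}

\begin{lemma}\label{low}
Let $(Q,M)$ be a marked core with at least three vertices. Suppose that $M$ is not an obstruction, but that $M'$ is an obstruction for every safe contraction. Then $(Q,M)$ has a pattern.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Proposition~\ref{necessary}. Conversely, suppose that $G$ contains no inflated obstruction, and extend it by Lemma~\ref{extend} to an inflation of a marked core $(Q,M)$. The frames of all its blocks belong to $G$, so $M$ is not an obstruction.

We show by induction on the number of vertices of $Q$ that, whenever $M$ is not an obstruction, every inflation of $(Q,M)$ has a perfect system. For two vertices, use Proposition~\ref{twovertex} and Lemma~\ref{blowup}. If there is a safe contraction for which $M'$ is not an obstruction, apply the induction hypothesis and undo the merge. Otherwise, use Lemmas~\ref{low} and~\ref{blowup}.
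\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We may assume that $G$ is not planar. Embed it on $N_{g(G)}$. If $G$ is simple and bipartite, Theorem~\ref{main} applies directly.

If the vertex set splits into two induced forests, contract all their trees. This gives a bipartite multigraph, and a perfect system for it is one for $G$. All faces of an inflated obstruction are orientable. So after a cross-cap is added inside a face, there is no inflated obstruction, and $\dcr(G)\le g(G)+1$.

If $G$ has maximum degree at most three, discard its planar components and take a maximum cut. Each vertex has at most one neighbor on its own side, so both sides induce forests whose trees have at most two vertices. Two such trees joined by four edges would form a component $K_4$, which is planar. So the contracted graph has no four edges with the same endpoints, and Theorem~\ref{main} applies on $N_{g(G)}$.
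\end{proof}

\subsection{Finding a safe contraction}\label{S:chain}

\begin{proof}[Proof of Lemma~\ref{chain}]
Let $Z$ be the set of faces with exactly one corner at $v$. A face outside $Z$ has all its sides at $v$ or none. Some edge avoids $v$, so $Z$ is not empty.

For a set $S$ of faces, let $d(S)$ be the number of edges between $S$ and its complement. These edges form a cycle modulo $2$. As there is no block, $d(S)\ge4$ whenever $S$ is non-empty and lies in an orientable subsurface. This has the following consequence.
\begin{quote}
$(*)$ Let $W$ be a non-empty set of faces in an orientable subsurface. If at most two boundary edges of $W$ are at $v$, and at most two are not, then $W$ meets $Z$.
\end{quote}
Indeed, otherwise the faces of $W$ at $v$ and the other faces of $W$ would form two sets with $d\le 2$.

A \emph{wedge} at $z\in Z$ is an orientable subsurface that contains a whole face and is bounded by a triangle made of two edges and the diagonal of $z$ at $v$. Suppose that the contraction along this diagonal is unsafe. The frames of a block of the merged graph do not form a $2$-cycle in the original graph, so together with the diagonal they bound a wedge. We may therefore assume that there is a wedge at every face of $Z$.

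Choose a wedge $X$ with as few whole faces as possible. Say it is a wedge at $z$, bounded by the diagonal $\pi=vv'$ and by edges $a$ at $v$ and $b$ at $v'$. By $(*)$, some face $z'\in Z$ lies in $X$. Let $X'$ be a wedge at $z'$, with diagonal $\pi'$. Cut $z$ and $z'$ into halves along $\pi$ and $\pi'$, and let $d$ count these two diagonals too. A set of cells with exactly one diagonal on its boundary has $d\ge3$, because this boundary has odd length and no loop. Since $d(X)=d(X')=3$, the usual inequalities for cuts give
\[
d(X\cap X')+d(X\cup X')\le6,\qquad d(X\setminus X')+d(X'\setminus X)\le 6.
\]
The wedge $X'$ contains both halves of $z$ or neither.

If it contains neither, then $X\cap X'$ and $X\cup X'$ each have exactly one diagonal on their boundary. So $X\cap X'$ is bounded by a triangle through $\pi'$, and by minimality it is a half $\tau$ of $z'$. Then $X'\setminus X$ is a non-empty set of whole faces, so $d(X'\setminus X)\ge4$ and $d(X\setminus\tau)\le2$.

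If it contains both, then $X\setminus X'$ and $X'\setminus X$ each have exactly one diagonal on their boundary. In the same way, $X\setminus X'$ is a half $\tau$ of $z'$. If $\tau$ shared a side other than $\pi'$ with $X'$, then $X'\cup\tau$ would be a block or a closed orientable surface. So $d(X\cup X')=4$, and again $d(X\setminus\tau)\le2$.

In both cases, $Y=X\setminus\tau$ is bounded by $\pi$ and $\pi'$, so $\tau$ has sides $a,b,\pi'$. Thus $z'$ is the face of $X$ along $a$. As $z'$ was arbitrary, it is the only face of $Z$ in $X$. By $(*)$, $Y$ contains no whole face. So $Y$ consists of two half-faces glued along two edges. Their common apex has degree two and is adjacent to $v$ and $v'$.
\end{proof}

\subsection{The projective plane and the Klein bottle}\label{S:low}

\begin{proof}[Proof of Lemma~\ref{low}]
We first show that $Q$ is obtained from some $O_i$ by filling one face $f$, with corners $p_1,p_2,p_3,p_4$, in one of two ways.
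\begin{itemize}
\item[(A)] A vertex $v$ is joined to $p_1$ and $p_3$ by edges $c$ and $d$, at least one of which is marked.
\item[(B)] A vertex $v$ is joined to $p_1$ and $p_3$, a vertex $y$ is joined to $v$ and $p_2$, and $yp_2$ is marked.
\end{itemize}
By Lemma~\ref{chain} a safe contraction exists, so $M\neq\emptyset$. Call a vertex \emph{marked} if it is incident with $M$. Every safe contraction identifies two marked vertices, since otherwise $M'$ would be isotopic to $M$.

Suppose that some vertex $v$ is unmarked. By Lemma~\ref{chain} it has a neighbor $y$ of degree two. Deleting $y$ is safe, so $y$ is marked, and the other edge at $y$ is in $M$. Moreover, $Q-y$ contains a copy $M'$ of some $O_i$, whose vertices are the marked vertices other than $y$. Each of these has at least two edges to marked vertices. So $y$ is the only marked vertex of degree two with an unmarked neighbor, and hence $v$ is the only unmarked vertex. The core $Q-y$ then has one vertex and two edges more than $O_i$, and we are in case~(B).

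Suppose that all vertices are marked. By counting edges, every safe contraction gives $Q'=M'=O_i$ for some $i$. If $Q$ has a vertex of degree two, we are in case~(A). Otherwise, a safe contraction must identify two vertices of degree three, and the two collapsed digons are opposite edges at a vertex of degree four. In $O_2$, such edges form one of the $2$-cycles, and the vertex off this cycle has degree two in $Q$, a contradiction. In $O_3$, we may assume that the vertex is $w$ and that the edges are $1,3$ or $2,4$. Then $f'$ contains both of the identified vertices, so we can contract $f'$ instead. This is safe, because a $2$-vertex quadrangulation of the Klein bottle has no block. Both faces of the result have a one-sided diagonal at $u$, so the result is not $O_3$, a contradiction.

\medskip\noindent\emph{One switch.}
For $O_3$, we may assume by symmetry that $f=(1,2,3,4)$. For each $i$, the face $f$ has a diagonal that is a one-sided loop at a vertex $u$ incident with all the edges of $O_i$. A small circle around $u$ has two arcs outside $f$. Each of them joins opposite sides of $f$, and together they cross every edge of $O_i$ once.

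Suppose that we have three thin arcs in $f$, each joining opposite sides, with both pairs of sides used. Suppose also that they are disjoint, except that their order is reversed at one marked edge inside $f$. Close them up along the two arcs around $u$. We get three one-sided curves with no further crossing. Indeed, the two that are closed up along the same arc are homologous, so they cross an odd number of times, and they already cross once in $f$. For $O_3$, add a fourth curve that goes straight through $f'$ and passes close to the corner $12$, or the corner $34$, of $f$. These curves form a pattern as soon as they cross all the marked edges inside $f$.

In case~(B), take the three arcs that meet the following edges:
\[
\alpha:\ p_1p_2,\ p_2y,\ vp_3,\ p_3p_4;\qquad
\beta:\ p_2p_3,\ p_2y,\ vp_1,\ p_4p_1;
\]
\[
\gamma:\ p_1p_2,\ p_2y,\ yv,\ vp_1,\ p_3p_4.
\]
They can be drawn disjointly within the faces so that their order along $p_2y$, read from $p_2$, is $\gamma\alpha\beta$ on the side of $p_1$ and $\beta\alpha\gamma$ on the side of $p_3$, while their order along $p_1v$ is $\beta\gamma$ on both sides. They cross all four edges inside $f$, so we have a pattern.

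In case~(A), suppose that only one of $c,d$ is marked, say $c$. Take two arcs from $p_1p_2$ to $p_3p_4$ and one from $p_2p_3$ to $p_4p_1$, all crossing each other on $c$. This again gives a pattern.

It remains to treat case~(A) with both $c$ and $d$ marked. If $i=1$, then $Q=O_2$. As $M$ is not an obstruction, exactly one edge of the other $2$-cycle is marked, and we exchange the roles of the two $2$-cycles. So let $i\in\{2,3\}$. The two contractions that delete $v$ send $\{c,d\}$ to complementary pairs of edges of $O_i$, and both give $M'=O_i$. Hence every edge of $Q$ is marked.

Suppose that $v$ is not adjacent to $u$. If $i=2$, then $Q$ also has the form~(B) over $O_1$. If $i=3$, use the three arcs that cross on $c$, and let the fourth curve pass by the corner where $d$ ends. This leaves two graphs, in which $c$ and $d$ both join $v$ to $u$.

\medskip\noindent\emph{Three switches on the projective plane.}
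For $i=2$, the graph $Q$ consists of three one-sided $2$-cycles through $u$. The complement of a small disk around $u$ is a M\"obius band. It is crossed by three segments, each made of two edges. Run seven strands along the band, and change their order at the three segments as follows:
\[
1\,2\,[345]\,[6]\,[7]\ \to\ [1]\,[2]\,[763]\,4\,5\ \to\ 7\,6\,[321]\,[4]\,[5]\ \to\ 7\,6\,5\,4\,3\,2\,1.
\]
The brackets show the groups of the next switch. At each segment, these five strands cross one edge and the other two cross the other edge. The final order is reversed, so every strand closes up to a one-sided curve. With pivots $7$, $1$ and $4$, this is a pattern.

\medskip\noindent\emph{Two switches on the Klein bottle.}
For $i=3$, let $c$ end at the corner $41$ of $f$, and $d$ at the corner $23$. The faces of $Q$ are $f_1=(1,2,d,c)$, $f_2=(3,4,c,d)$ and $f'=(3,2,4,1)$. In each list, the first and third sides are traversed away from $u$, and the other two towards $u$. We describe six curves $p,q,q',r,r',s$ by the points where they meet the sides of each face, in this order:
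\[
\begin{array}{ll}
f_1:& p\,r\,r's\ \mid\ s\,q\,q'r'r\ \mid\ r\,r'\ \mid\ q'q\,r'r\,p\\
f_2:& p\ \mid\ q\,q'\ \mid\ q'q\,p\,r\,r'\ \mid\ r'r\\
f':& p\ \mid\ r\,r's\,q\,q'\ \mid\ q'q\ \mid\ s\,r'r\,p
\end{array}
\]
Each word vanishes under repeated cancellation of equal neighboring letters, and the cancelled pairs define disjoint arcs in the face. The orders on the two sides of each of the edges $1$, $3$, $4$ and $d$ agree. Read from $u$, the order changes from $[prr'][q][q']$ to $[q'][q][prr']$ at the edge $c$, and from $[r][r'][q'qs]$ to $[q'qs][r'][r]$ at the edge $2$. Each letter traces one thin curve that goes straight exactly once, and every edge is crossed. With pivots $q$ and $r$, this is a pattern.
\end{proof}

\section{Arbitrary graphs}\label{S:general}

Let $G$ be a simple graph on a surface of Euler genus $g$. By adding vertices and edges, extend $G$ to a simplicial triangulation $T$ of this surface. We sweep $T$ by \emph{absorbing} its vertices one at a time.

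\subsection{Sweeping a triangulation}

Let $U$ be the set of absorbed vertices, and let $R$ be the rest. The \emph{circles} are the boundary components of a regular neighborhood of the subcomplex induced by $U$. Each edge between $U$ and $R$ crosses exactly one circle, once, and we say that it \emph{ends} at its endpoint in $R$. We write each circle as a cyclic word in these edges, and we write $\rev{A}$ for the reverse of a word $A$. An \emph{anchor} of a circle is one of its edges together with a direction of reading. An anchored circle is written as a linear word that starts with the anchor.

Let $x\in R$ have a neighbor in $R$. Let $C$ be an anchored circle with an edge that ends at $x$, and suppose that its anchor does not end at $x$. We \emph{absorb $x$ from $C$} as follows. The edges around $x$ form maximal intervals $D_1,E_1,\dots,D_d,E_d$, where the $D_j$ come from $U$ and the $E_j$ go to $R$. Each $D_j$ is a subword of a circle. Let $D_1$ be the first of them in the word of $C$, and let $P$ be the prefix before it. Number the intervals so that $E_d$ is on the side of $P$.

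The neighborhood grows by a disk around $x$ and by one band along each $D_j$. We attach the bands in order, and use the letter $x$ for the part of the boundary of the disk that crosses the edges not yet treated. The first band replaces $D_1$ by $x$. For $j=2,\dots,d$, we replace $x$ by $xE_{j-1}$ and attach the band along $D=D_j$. This causes one of three \emph{events}:
\[
\begin{array}{lrcl}
\text{twist:}& P\,x\,A\,D\,B&\to& P\,x\,\rev{A}\,B,\\
\text{fission:}& P\,x\,A\,D\,B&\to& P\,x\,B\ \text{ and a new circle }(A),\\
\text{fusion:}& P\,x\,A\ \text{ and another circle }(D\,B)&\to& P\,x\,B\,A.
\end{array}
\]
In a fusion, the band determines the direction in which the other circle is read. Finally, $x$ is replaced by $E_d$.

The circle that contains $P$ is still called $C$, and it keeps its anchor. A new circle has no anchor. A circle fused into $C$ ceases to exist, and so does its anchor. No other circle changes. In particular, a circle does not change between its creation and the moment it receives an anchor.

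\begin{lemma}\label{schedule}
Let $s,t$ be adjacent vertices of $T$. Starting from $U=\{s\}$, and giving anchors only to circles that have none, we can absorb all the vertices other than $t$ in this way.
\end{lemma}

\begin{proof}
We prove the following claim by induction on $|S|$. The lemma is the case $z=t$, $S=V(T)\setminus\{s,t\}$.
\begin{quote}
Suppose that $T[R]$ is connected, that $z\in R$ has a neighbor in $U$, that $S$ is a union of components of $T[R]-z$, and that no anchored circle has an edge ending in $S$. Then we can absorb the vertices of $S$ so that every new anchor that still exists afterwards ends at $z$.
\end{quote}
We proceed in rounds, deleting the absorbed vertices from $S$. Between rounds, $T[R]$ is connected, $S$ is a union of components of $T[R]-z$, all surviving new anchors end at $z$, and at most one anchored circle has an edge ending in $S$. The circles that were anchored at the start are never changed.

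Suppose that $S\ne\emptyset$ and that no anchored circle has an edge ending in $S$. The link of $z$ is a cycle that meets both $S$ and $U$, and no edge joins $S$ to $R\setminus(S\cup\{z\})$. So there is a triangular face $zyu$ with $y\in S$ and $u\in U$. The edges $uy$ and $uz$ are consecutive on a circle, which has no anchor. Anchor it at $uz$. We may thus assume that exactly one anchored circle $C$ has an edge ending in $S$. Its anchor ends at $z$.

For $x\in S$, let $S_x\subsetneq S$ be the union of the components of $T[R]-x$ that do not contain $z$. If $y\in S_x$, then $S_y\subsetneq S_x$. Among the vertices of $S$ at which an edge of $C$ ends, choose $x$ with $|S_x|$ minimum. Then no anchored circle has an edge ending in $S_x$. Apply the claim to $x$ and $S_x$, which leaves $C$ unchanged, and then absorb $x$ from $C$. Every circle whose anchor ends at $x$ is fused into $C$. So the conditions between rounds hold again, and $S$ has become smaller.
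\end{proof}

\subsection{Simulating the sweep by reversals}

\begin{proof}[Proof of Theorem~\ref{general}]
Fix a sweep as in Lemma~\ref{schedule}, and order the vertices accordingly, with $s$ first and $t$ last. A vertex $x\neq s,t$ with $d_x$ intervals $D_j$ causes $d_x-1$ events, and is the middle vertex of exactly $2d_x$ faces. If $T$ has $n$ vertices, it has $2(n+g-2)$ faces. So there are $\sum_x(d_x-1)=g$ events. The sweep starts and finishes with a single circle, so there are as many fissions as fusions.

We draw $T$ in the plane, moving outwards from $s$. The edges between $U$ and $R$ are wires that run outwards and form one cyclic sequence. Any interval of wires can be reversed at the cost of one crossing point. A vertex $x$ is drawn as a segment that runs outwards while $x$ is being absorbed, and it appears as the letter $x$ in the sequence. Wires next to $x$ can end on this segment, and new wires can start from it, at no cost. We never reverse an interval that contains $x$.

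We keep the sequence equal to a concatenation of linear words, one for each circle. Each word is obtained by cutting its circle somewhere and reading it in either direction. If the circle has an anchor, or will receive one later, the cut is just before the anchor. When $x$ is absorbed from $C$, we read the whole sequence in the direction of the anchor of $C$. It remains to simulate the events. In each case we bring $D$ next to $x$, where its wires end.

A twist takes one reversal:
\[
x\,A\,D\,B\ \to\ x\,\rev{D}\,\rev{A}\,B.
\]
For a fission, write $A=A_1A_2$, where the new circle is to be cut between $A_1$ and $A_2$. It takes two reversals:
\[
x\,A_1A_2\,D\,B\ \to\ x\,A_1\,\rev{B}\,\rev{D}\,\rev{A_2}\ \to\ x\,D\,B\,\rev{A_1}\,\rev{A_2}.
\]
The word $\rev{A_1}\,\rev{A_2}$ is the reverse of $A_2A_1$, so it represents the new circle with the required cut.

For a fusion, the sequence reads $x\,F\,W_1W_2$. Here $F$ consists of $A$ and the words of some other circles, and $W_1W_2$ is the word of the circle $(D\,B)$, divided so that $DB$ is $W_2W_1$ or its reverse. Two reversals give
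\[
x\,F\,W_1W_2\ \to\ x\,\rev{W_1}\,\rev{F}\,W_2\ \to\ x\,\rev{W_1}\,\rev{W_2}\,F,
\]
and at most one more gives $x\,D\,B\,F$.

At the end, all the remaining wires are joined to $t$, and each segment is shrunk to a point. Every wire runs outwards, so the edges are simple arcs. With $\theta$ twists and $\varphi$ fissions, we have $g=\theta+2\varphi$, and the number of crossing points is at most $\theta+5\varphi\le 5g/2$.
\end{proof}

\end{document}
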